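\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbf M}
\newcommand{\g}{\mathbf g}
\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\J}{\mathbf J}
\newcommand{\V}{\mathbf V}
\newcommand{\T}{\mathbf T}
\newcommand{\NN}{\mathcal N}
\newcommand{\Nr}{\dot{\mathcal N}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\SSS}{\mathbb S}
\newcommand{\RRR}{\mathbb R}
\newcommand{\Lb}{\underline L}
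\newcommand{\chib}{\underline\chi}
\newcommand{\etab}{\underline\eta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title{The Kirchhoff--Sobolev formula beyond conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the regularity assumption on the null cone from the Kirchhoff--Sobolev formula of Klainerman and Rodnianski. The new formula holds on every smooth, globally hyperbolic, $3+1$ dimensional space-time, through cut points and arbitrary caustics. Its error term is a finite part integral along the null generators. It is bounded on $C^\alpha$ for $\alpha>5/4$, and this is sharp. We also show that a formula with integrable kernels exists if and only if every conjugate point belongs to a perfect focus.
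\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the representation, by integrals over null cones, of solutions of
\begin{equation}\label{eq:wave}
\Box_\g\Psi=F,\qquad \Box_\g=\g^{\mu\nu}\D^2_{\mu\nu}.
\end{equation}
Here $(\M,\g)$ is a smooth $3+1$ dimensional Lorentz manifold, and $\Psi,F$ are sections of a complex vector bundle $\V$ with a connection $\D$. Real bundles are to be complexified. We do not ask that $\D$ preserve a metric. Since first order terms can be absorbed in $\D$, and zero order terms in $F$, all systems of tensorial or gauge wave equations are included.

In Minkowski space, Kirchhoff's formula recovers a solution with zero data at a point $p$ by integrating $r^{-1}F$ over the past null cone of $p$. Sobolev \cite{So} and Choquet-Bruhat \cite{Br} adapted it to variable coefficients, at the price of an error term containing $\Psi$. Klainerman and Rodnianski \cite{KR} found the covariant form
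\begin{equation}\label{eq:KR}
4\pi\ip{\J}{\Psi(p)}=-\int_{\NN}\ip{\A}{F}+\int_{\NN}\ip{\EE}{\Psi}.
\end{equation}
In this formula $\NN$ is the part of the cone between $p$ and the initial hypersurface $\Sigma$, the amplitude $\A$ solves a transport equation with datum $\J$ at the vertex, and $\EE$ is an explicit expression in $\A$ and the geometry of $\NN$. They credit Moncrief with the observation that the error should be supported on the cone. Shao \cite{Sh} allowed first order terms and nonzero data, and gave a derivation that stays on the cone. Wang \cite{W} treated $2+1$ dimensions by descent. Formula \eqref{eq:KR} is a basic ingredient of the breakdown criteria \cite{KR3,Sh2} for the Einstein equations.

All these results require the cone to be smoothly embedded, away from its vertex, until it reaches $\Sigma$. This is assumption {\bf A2} of \cite{KR}. It confines the formula to the null radius of injectivity, which must be estimated separately \cite{KR2}. In the last section of \cite{KR} the authors ask whether the formula can survive the formation of conjugate points. They suggest that, under suitable assumptions on these points, the shrinking of the area element might keep the integrals finite.

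We answer this question with no assumption on the conjugate points. Our results are the following.
\begin{enumerate}
\item \emph{A global formula} (Theorem \ref{thm:main}). Formula \eqref{eq:KR} holds at every point to the future of a Cauchy hypersurface, with three changes. The generators are followed all the way to $\Sigma$, even after they leave the boundary of the past of $p$. The amplitude is multiplied by $(-i)^m$ at each conjugate point of multiplicity $m$. The error integral along each generator is taken as a finite part. The source integral converges absolutely, and the error still depends only on the restriction of $\Psi$ to the cone.

\smallskip
\item \emph{The size of the error} (Theorem \ref{thm:size}). For every caustic, the error is controlled by the $C^\alpha$ norm of $\Psi$ when $\alpha>5/4$. This fails for $\alpha=5/4$ as soon as the cone has a fold.

\smallskip
\item \emph{The finite part cannot be avoided} (Theorem \ref{thm:rigid}). A formula of type \eqref{eq:KR} with integrable kernels, chosen in any way, exists only if at each conjugate point the entire cone collapses to a new vertex at which the amplitude is isotropic. This condition is also sufficient. If $\Sigma$ is not compact, one conjugate point is enough to make the error integral diverge.
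\end{enumerate}

The difficulty in (1) is that the conjugate locus of a smooth metric can be very irregular. Two conjugate points on a generator may merge as the generator varies, and their separate contributions then need not stay bounded. We avoid any classification of caustics. We write the computation behind \eqref{eq:KR} as a divergence identity on the parameter space of the cone, and move the time variable slightly into the complex plane. The symmetry of the Jacobi equation guarantees that the area element has no zeros there.

Several ingredients are borrowed. The divergence identity on the regular part is a rearrangement of the computations in \cite{Sh,W}. The factor $(-i)^m$ is the usual Maslov factor. The invertibility of a complexified Jacobi matrix is familiar from Gaussian beams \cite{Ra} and complex phase functions \cite{LSV}, and we use almost analytic extensions as in \cite{MS}. Complex detours around conjugate points on a single geodesic occur in the physics literature, see \cite{HS}.

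Global parametrices of another kind are well known: they are Fourier integral operators \cite{DH,LSV,CDD}, given by oscillatory integrals modulo smooth kernels, and are not supported on the cone. Indeed, past a simple conjugate point the leading singularity of the Green function changes from a Dirac measure to a principal value, see \cite{HD,CN}. Our result shows that an exact identity on the cone persists all the same. We work with smooth metrics throughout and make no claim about rough ones.

\section{Basic definitions and main formula}

\subsection{Null cones}
Our only assumption is the following.

\medskip
\noindent{\bf A.} \emph{There is a smooth function $t$ with timelike gradient, increasing to the future, such that $\Sigma=\{t=0\}$, $T:=t(p)>0$, and every past null geodesic from $p$ reaches $\Sigma$.}
\medskip

In a globally hyperbolic space-time, every smooth spacelike Cauchy hypersurface is the zero set of a smooth function with timelike gradient \cite{BS}. Thus {\bf A} holds there for all $p$ to the future of $\Sigma$.

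Let $\T$ be the future unit normal to the level sets of $t$, and scale $t$ so that $\T t=1$ at $p$. Let $\SSS^2$ be the unit sphere in $\T_p^\perp$, with area element $d\om$, and put $\ell_\om=-\T_p+\om$. The generator $s\mapsto\exp_p(s\ell_\om)$ has velocity $L$. Define
\[
\NN=[0,T]\times\SSS^2,\qquad \Phi:\NN\to\M,
\]
by letting $\Phi(\tau,\om)$ be the point of this generator at which $t=T-\tau$. The map $\Phi$ is smooth, and $\pa_\tau\Phi=\varphi L$ with $\varphi=\pa_\tau s>0$ and $\varphi(0,\cdot)=1$. Fields on $\M$ are pulled back to $\NN$ without change of notation. A prime on a field along a generator denotes $d/ds$.

A geodesic is determined by a point and a direction, and a null geodesic meets $\{t=T\}$ at most once. Hence
\begin{equation}\label{eq:inj}
\text{if } z\ne z_1 \text{ and } \Phi(z)=\Phi(z_1), \text{ then } L(z),\,L(z_1)\text{ are not proportional.}
\end{equation}

Let $H=\{\T,L\}^\perp$, and let $\Lb$ be the null vector orthogonal to $H$ with $\g(L,\Lb)=-2$. Both $H$ and $\Lb$ are smooth on all of $\NN$. This is why we foliate by $t$ rather than by $s$.

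\subsection{Conjugate points}
By the Gauss lemma, $Y=d_\om\Phi$ maps $T_\om\SSS^2$ to $H$. Parallel transport in $L^\perp/L\simeq H$ identifies $H$ with $T_\om\SSS^2$. Then $Y$ is an endomorphism of $T_\om\SSS^2$ and solves the Jacobi equation
\begin{equation}\label{eq:Jacobi}
Y''+RY=0,\qquad Y|_{\tau=0}=0,\qquad Y'|_{\tau=0}=I,
\end{equation}
with $R$ smooth and symmetric. Moreover $\D_vL=Y'v$ modulo $L$, for $v\in T_\om\SSS^2$. Set
\[
\Theta=\det Y,\qquad \Nr=\{\Theta\neq0\},\qquad \CC=\{\Theta=0,\ \tau>0\}.
\]
On $\Nr$ the map $\Phi$ is an immersion. The points of $\CC$ are the conjugate points. They are \emph{simple} or \emph{double} according as the multiplicity $m=\dim\ker Y$ is $1$ or $2$. A simple point is a \emph{fold} if $d_\om\Theta$ does not vanish on $\ker Y$.

Let $\iota(\tau,\om)$ be the number of conjugate points in $(0,\tau)\times\{\om\}$, with multiplicity. By Lemma \ref{lem:Jacobi} it is finite, and locally constant on $\Nr$. Thus
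\[
\rho=(-i)^{\iota}\,|\Theta|^{1/2}
\]
is a smooth square root of $\Theta$ on $\Nr$. Integrals over $\NN$ with no measure indicated are taken with respect to the measure of \cite{KR}, the product of $ds$ and the area element:
\[
d\NN=\varphi\,|\Theta|\,d\tau\,d\om .
\]

\subsection{The Kirchhoff--Sobolev parametrix}
Let $e_1,e_2$ be a local orthonormal frame of $H$. On $\Nr$ define
\begin{gather*}
\chi_{ab}=\g(\D_{e_a}L,e_b),\qquad \chib_{ab}=\g(\D_{e_a}\Lb,e_b),\qquad \etab_a=\tfrac12\g(\D_L\Lb,e_a),\\
\nu=\tfrac12L(\tr\chib)+\tfrac14\tr\chi\,\tr\chib .
\end{gather*}
We write $\nabla,\dv,\Delta$ for the operators of the induced metric on the level sets of $\tau$, coupled to $\D$. The curvature of $\V$ is $\Lambda(X_1,X_2)=\D^2_{X_1,X_2}-\D^2_{X_2,X_1}$, and $\ip{\cdot}{\cdot}$ is the bilinear pairing of $\V^*$ with $\V$.

Fix $\J\in\V_p^*$ and let $\B$ be its parallel transport along the generators. The amplitude is
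\begin{equation}\label{eq:A}
\A=(-i)^\iota\,|\Theta|^{-1/2}\,\B .
\end{equation}
Since $L\Theta=\Theta\tr\chi$, it satisfies on $\Nr$
\begin{equation}\label{eq:transport}
\D_L\A+\tfrac12\tr\chi\,\A=0,
\end{equation}
and $s\A\to\J$ at the vertex. The error is $\EE=\EE[\A]$, where
\begin{equation}\label{eq:E}
\EE[U]=\varphi^{-1}\big(\Delta(\varphi U)-2\dv(\varphi\,\etab\otimes U)\big)+\nu\,U+\tfrac12\Lambda(L,\Lb)^{t}\,U .
\end{equation}

\begin{remark}
The null structure equations, in the notation of \cite{Sh}, turn \eqref{eq:E} into
\[
\EE=\Delta\A+2\zeta\cdot\nabla\A+\mu\A+\tfrac12\Lambda(L,\Lb)^t\A,
\]
with $\zeta$ the torsion and $\mu$ the mass aspect function. We shall not need this form. By \eqref{eq:weak} below the error is determined by $\A$, so on a regular cone it is necessarily that of \eqref{eq:KR}.
\end{remark}

The corresponding densities relative to $d\tau\,d\om$, and the density of the data term, are
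\[
\fa=\varphi|\Theta|\A=\varphi\rho\,\B,\qquad \fe=\varphi|\Theta|\,\EE,\qquad
\fb=\rho\,\ip{\B}{\D_{\Lb}\Psi+\tfrac12\tr\chib\,\Psi}.
\]
Note that $\fa$ is bounded.

\subsection{Finite parts}\label{sec:pf}
Let $\WW$ be the space of functions on $\Nr$ of the form
\begin{equation}\label{eq:W}
w=\rho\,\Theta^{-k}f,\qquad k\in\mathbb N,\quad f\in C^\infty(\NN).
\end{equation}
We shall see that $\fb$ and $w=\ip{\fe}{\Psi}$ belong to $\WW$ and are smooth near $\tau=0$.

Fix a generator, with conjugate points $\tau_j\in(0,T)$, and suppose that $w$ is bounded on it near $\tau=T$. Near $\tau_j$ the function $w$ has an expansion in powers of $\tau-\tau_j$. The powers are half-integers if $\tau_j$ is simple and integers if it is double. In the second case let $r_j$ be the coefficient of $(\tau-\tau_j)^{-1}$. The integral of $w$ over $\{\min_j|\tau-\tau_j|>\delta\}$ is then a finite combination of negative powers of $\delta$, plus a constant $I_0$, plus $o(1)$.

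\begin{definition}\label{def:pf}
We set
\[
\pf\int_0^T w\,d\tau=I_0-i\pi\sum_{\tau_j\ \mathrm{double}}r_j,\qquad
\pf\int_\NN\ip{\EE}{\Psi}=\int_{\SSS^2}\Big(\pf\int_0^T\ip{\fe}{\Psi}\,d\tau\Big)d\om .
\]
\end{definition}

If $w$ is integrable on the generator, its finite part is its integral.

To treat general data we need a second regularization. An \emph{extension} of $f\in C^\infty(\NN)$ is a smooth function $f^\ep$ of $(\ep,\tau,\om)\in[0,1]\times\NN$ with
\[
\pa_\ep^jf^\ep|_{\ep=0}=(i\pa_\tau)^jf\qquad\text{for all }j\ge0 .
\]
It exists by Borel's lemma and plays the role of $f(\tau+i\ep,\om)$. By Lemma \ref{lem:shift}, for small $\ep>0$ the function $\Theta^\ep$ has no zeros, and it has a continuous square root $\rho^\ep$ with $\rho^\ep(0,\om)=i\ep+O(\ep^2)$. For $w$ as in \eqref{eq:W} we put $w^\ep=\rho^\ep(\Theta^\ep)^{-k}f^\ep$.

\subsection{Statement of the results}
Assumption {\bf A} is in force from now on.

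\begin{theorem}\label{thm:main}
Let $\Psi$ be a smooth solution of \eqref{eq:wave} and let $\J\in\V_p^*$.
\begin{enumerate}
\item[(i)] Suppose that $\Psi$ vanishes to infinite order on $\Sigma$, as it does when its Cauchy data vanish and $F$ is supported in $\{t\ge0\}$. Then $\pf\int_0^T\ip{\fe}{\Psi}d\tau$ is a smooth function of $\om$, and
\begin{equation}\label{eq:main}
4\pi\ip{\J}{\Psi(p)}=-\int_\NN\ip{\A}{F}+\pf\int_\NN\ip{\EE}{\Psi}.
\end{equation}
\item[(ii)] If no conjugate point has $\tau=T$, the same holds for arbitrary data, with $-\int_{\SSS^2}\fb(T,\om)\,d\om$ added to the right hand side.
\item[(iii)] In all cases,
\begin{equation}\label{eq:main-ep}
4\pi\ip{\J}{\Psi(p)}=-\int_\NN\ip{\A}{F}+\lim_{\ep\to0^+}\Big(\int_\NN\ip{\fe}{\Psi}^\ep d\tau\,d\om-\int_{\SSS^2}\fb^\ep(T,\om)\,d\om\Big).
\end{equation}
\end{enumerate}
\end{theorem}

For $\Psi$ as in (i), write $\Err(\Psi)$ for the last term of \eqref{eq:main}. Norms are taken with respect to fixed auxiliary metrics.

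\begin{theorem}\label{thm:size}
There are $C,\delta_0>0$ such that, for all such $\Psi$ and all $0<\delta\le\delta_0$,
\begin{equation}\label{eq:size}
|\Err(\Psi)|\le C\Big(\delta^{-5/2}\sup_\NN|\Psi|+\delta^{1/2}\sup_\NN|\D_{\Lb}\Psi|+\delta^{3/2}\sup_\NN|\Box_\g\Psi|\Big).
\end{equation}
For every compact $K\subset\{t>0\}$ and every $\alpha>5/4$,
\begin{equation}\label{eq:Holder}
|\Err(\Psi)|\le C_{K,\alpha}\|\Psi\|_{C^\alpha}\qquad\text{for all smooth $\Psi$ supported in }K.
\end{equation}
If $\J\ne0$ and there is a fold with $\tau<T$, then \eqref{eq:Holder} fails for $\alpha=5/4$ and some $K$.
\end{theorem}

\begin{definition}
A sphere $\{\tau=\tau_0\}$ is a \emph{focus} if $\Phi$ maps it to a single point $q$. Put $s_0(\om)=s(\tau_0,\om)$. The focus is \emph{perfect} if
\[
\beta(\om)=\lim_{\tau\to\tau_0}(s-s_0)\A\in\V_q^*
\]
does not depend on $\om$.
\end{definition}

The limit exists at every focus, by Lemma \ref{lem:focus}. The vertex is a perfect focus with $\beta=\J$.

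\begin{theorem}\label{thm:rigid}
Let $\J\neq0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The error $\EE$ is integrable with respect to $d\NN$ on $\{\tau\le T_1\}$ for each $T_1<T$.
\item[(b)] There are sections $a,e$ of $\Phi^*\V^*$, integrable with respect to $d\tau\,d\om$ on each of these sets, such that for all smooth $\Psi$ with compact support in $\{t>0\}$,
\begin{equation}\label{eq:any}
4\pi\ip{\J}{\Psi(p)}=\int_\NN\big(\ip{e}{\Psi}-\ip{a}{\Box_\g\Psi}\big)\,d\tau\,d\om .
\end{equation}
\item[(c)] Every conjugate point with $\tau<T$ lies on a perfect focus.
\end{enumerate}
\end{theorem}

If all null geodesics through a point of a connected, globally hyperbolic space-time pass through a second point, then its Cauchy hypersurfaces are compact \cite{Low} and have finite fundamental group \cite{CR}. This gives the following.

\begin{corollary}
Let $\Sigma$ be a connected Cauchy hypersurface which is not compact, or has infinite fundamental group, and let $\J\ne0$. Then a formula \eqref{eq:any} with integrable kernels exists if and only if $p$ has no null conjugate point in $\{0<t<T\}$.
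\end{corollary}

\begin{remark}
Consider products $\RRR\times M$ with metric $-dt^2+g$.

If $M$ is complete with sectional curvature at most $1$, and $T<\pi$, there are no conjugate points. Then \eqref{eq:main} holds with ordinary integrals, however collapsed $M$ may be.

If $M=\SSS^3$ and $\Psi$ is a scalar, then $\rho=\sin\tau$, $\EE=\A$, and all foci are perfect. For $\pi<T<2\pi$, replacing $\sin\tau$ by $|\sin\tau|$ changes the right hand side of \eqref{eq:main} by $8\pi\J\Psi(q)$, where $q$ is the first focus after the vertex. So the Maslov factor is needed.

Let $M=E\times\RRR$, with $E$ an ellipsoid of revolution other than a sphere, and let $p$ lie over the equator. By Sturm comparison, the first conjugate distance on $E$ is different along the equator and along the meridian. Wherever its angular derivative is nonzero we get a fold. So for large $T$ the last part of Theorem \ref{thm:size} applies.
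\end{remark}

\section{Derivation of the formula}

\subsection{Integration by parts on the regular part}
The first step is local. It applies to any immersed null hypersurface, any geodesic generator $L$, and any parameter $\tau$ along the generators, with $|\Theta|d\om$ the area element of the level sets of $\tau$. We write $\dv_\om$ for the divergence with respect to $d\om$.

\begin{proposition}\label{prop:identity}
Let $\A$ solve \eqref{eq:transport} and let $\kappa$ be a smooth function. Put $W=\D_{\Lb}\Psi+\frac12\tr\chib\,\Psi$, so that $\fb=|\Theta|\ip{\A}{W}$. Then
\begin{equation}\label{eq:identity}
\varphi|\Theta|\big(\ip{\kappa\A}{\Box_\g\Psi}-\ip{\EE[\kappa\A]}{\Psi}\big)=-\kappa\,\pa_\tau\fb+\dv_\om(|\Theta|Z),
\end{equation}
where $Z=\ip{U}{\nabla\Psi}-\ip{\nabla U}{\Psi}+2\ip{U}{\Psi}\etab$ and $U=\varphi\kappa\A$.
\end{proposition}

\begin{proof}
In the frame $L,\Lb,e_1,e_2$,
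\[
\Box_\g=-\D^2_{L,\Lb}+\tfrac12\Lambda(L,\Lb)+\sum_a\D^2_{e_a,e_a}.
\]
Insert $\D_L\Lb=2\etab$ and $\D_{e_a}e_b=\nabla_{e_a}e_b+\frac12\chib_{ab}L+\frac12\chi_{ab}\Lb$. This gives
\begin{align*}
\Box_\g\Psi&=-\D_L\D_{\Lb}\Psi-\tfrac12\tr\chi\,\D_{\Lb}\Psi-\tfrac12\tr\chib\,\D_L\Psi+\Delta\Psi+2\etab\cdot\nabla\Psi+\tfrac12\Lambda(L,\Lb)\Psi\\
&=-(\D_L+\tfrac12\tr\chi)W+\Delta\Psi+2\etab\cdot\nabla\Psi+\nu\Psi+\tfrac12\Lambda(L,\Lb)\Psi .
\end{align*}
Pair this with $|\Theta|U$. By \eqref{eq:transport},
\[
\varphi|\Theta|\ip{\A}{(\D_L+\tfrac12\tr\chi)W}=\pa_\tau\fb .
\]
For the angular terms,
\[
\ip{U}{\Delta\Psi+2\etab\cdot\nabla\Psi}=\dv Z+\ip{\Delta U-2\dv(\etab\otimes U)}{\Psi},
\]
and $|\Theta|\dv Z=\dv_\om(|\Theta|Z)$.
\end{proof}

In particular, on an embedded piece $\mathcal U$ of the hypersurface,
\begin{equation}\label{eq:weak}
\int_{\mathcal U}\ip{\A}{\Box_\g\Psi}\,d\NN=\int_{\mathcal U}\ip{\EE}{\Psi}\,d\NN
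\end{equation}
whenever $\Psi|_{\mathcal U}$ has compact support. Hence \emph{the density $\EE\,d\NN$ is determined by the density $\A\,d\NN$}. It may be computed with any foliation and any normalization of $L$.

\subsection{The Jacobi matrix}
Let $\sigma\ge0$ be the least singular value of $Y$. Then $|\rho|\les\sigma^{1/2}$ and $|Y^{-1}|\approx\sigma^{-1}$.

By \eqref{eq:Jacobi}, the matrix $Y^tY'-(Y')^tY$ is constant on each generator, hence zero. So for real $\xi$ and complex $v$,
\begin{equation}\label{eq:Lagr}
|(Y+i\xi Y')v|^2=|Yv|^2+\xi^2|Y'v|^2,\qquad |Yv|^2+|Y'v|^2\gtrsim|v|^2 .
\end{equation}
The inequality follows from uniqueness for \eqref{eq:Jacobi} and the compactness of $\NN$.

\begin{lemma}\label{lem:Jacobi}
\begin{enumerate}
\item[(i)] Near each point of $\NN$ one can write $Y=SQ$, with $S,Q$ smooth, $Q$ invertible and $S$ symmetric. Wherever an eigenvalue $\lambda$ of $S$ is small enough, it satisfies $\lambda'\ge\frac12$ almost everywhere along each generator.
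\item[(ii)] At a conjugate point of multiplicity $m$, the function $\Theta(\cdot,\om)$ vanishes to order exactly $m$. Every nearby generator has exactly $m$ conjugate points nearby, counted with multiplicity. Thus $\iota$ is finite, and locally constant on $\Nr$.
\item[(iii)] The set $\{\tau:\sigma(\tau,\om)\le\delta\}$ has measure $\les\delta$, uniformly in $\om$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Lagr}, the polynomial $\xi\mapsto\det(Y'+\xi Y)$ does not vanish at $\xi=i$. So for some real constant $\xi$, the matrix $Q=Y'+\xi Y$ is invertible near the given point. The matrix $S=YQ^{-1}$ is symmetric because $Q^tY$ is. From \eqref{eq:Jacobi} and $Y'Q^{-1}=I-\xi S$ we find
\[
S'=(I-\xi S)^2+SRS .
\]
The ordered eigenvalues of $S$ are Lipschitz. Almost everywhere on a generator,
\[
\lambda'=S'v\cdot v=(1-\xi\lambda)^2+\lambda^2Rv\cdot v
\]
for some unit eigenvector $v$. This proves (i).

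An eigenvalue that vanishes at $(\tau_0,\om_0)$ is therefore comparable to $\tau-\tau_0$ on that generator, and has exactly one nearby zero on each nearby generator. This gives (ii). Finally $\sigma\approx\min|\lambda|$, and locally each set $\{\tau:|\lambda|\le\delta\}$ is, for small $\delta$, an interval of length $\les\delta$. A finite covering of $\NN$ gives (iii).
\end{proof}

\subsection{Structure of the singularities}

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(i)] For $\kappa=1$, the functions $\ip{\fa}{F}$, $\ip{\fe}{\Psi}$, $\fb$ and the components of $|\Theta|Z$ belong to $\WW$. The section $\rho^{-1}\Theta^4\fe$ is smooth on $\NN$.
\item[(ii)] We have $|\fb|\les\sigma^{1/2}|\D_{\Lb}\Psi|+\sigma^{-1/2}|\Psi|$. Where $|\pa^j\kappa|\les\sigma^{-j}$ for $j\le2$, we have $|\Theta|\,|\EE[\kappa\A]|\les\sigma^{-7/2}$.
\item[(iii)] At a fold, $\rho^{-1}\Theta^4\fe$ is a positive multiple of $\B$.
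\end{enumerate}
\end{lemma}

\begin{proof}
Work in smooth local frames on $\NN$. Let $\PP_k$ be the space of polynomials of degree at most $k$ in the entries of $Y^{-1}$, with smooth coefficients. Elements of $\PP_k$ are $O(\sigma^{-k})$, and become smooth when multiplied by $\Theta^k$. For a smooth vector field $X$ on $\NN$,
\[
X(Y^{-1})=-Y^{-1}(XY)Y^{-1},\qquad X\rho=\tfrac12\rho\,\tr(Y^{-1}XY).
\]
So $X$ maps $\PP_k$ to $\PP_{k+1}$, and $\rho^{-1}\PP_k$ to $\rho^{-1}\PP_{k+1}$.

Differentiation along $e_a$ is differentiation along the vector field $Y^{-1}e_a$. Since $L,\Lb,e_a$ are smooth, $\chi$, $\chib$ and $\nabla_{e_a}e_b$ belong to $\PP_1$, while $\etab$ is smooth and $\nu\in\PP_2$. Next, $\A=\operatorname{sgn}(\Theta)\rho^{-1}\B$, and each derivative along $e_a$ raises the degree by at most two. Hence
\[
\fe\in\rho\PP_4,\qquad |\Theta|Z\in\rho\PP_3,\qquad \fb\in\rho\PP_1 .
\]
This proves (i). The same count, with derivatives allowed to fall on $\kappa$, proves (ii).

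For (iii), write $Y^{-1}e_a=\Theta^{-1}X_a$, where $X_a=\operatorname{adj}(Y)e_a$ is smooth. At a simple point the $X_a$ span $\ker Y$. Applying $\Theta^{-1}X_a$ twice to $\Theta^{-1/2}$ gives $\frac54\Theta^{-9/2}(X_a\Theta)^2+O(|\Theta|^{-7/2})$. All other terms of $\EE$ are $O(|\Theta|^{-7/2})$. Thus
\[
\rho^{-1}\Theta^4\fe=\tfrac54\,\varphi\sum_a(X_a\Theta)^2\,\B+O(\Theta).\qedhere
\]
\end{proof}

\subsection{Focal points and focal curves}
Let $k\in\{1,2\}$. Let $\gamma$ be a unit speed spacelike curve $\gamma(y)$ if $k=1$, and a point if $k=2$. In the second case the variable $y$ is absent. Choose an orthonormal frame $n,n_1,\dots,n_{k+1}$ normal to $\gamma$, with $n$ future timelike. For $\theta$ in an open subset of $\SSS^k$ and small $r$ of one sign, consider the null hypersurface
\begin{equation}\label{eq:model}
(r,\theta,y)\mapsto\exp_{\gamma(y)}\big(r\,\ell(\theta,y)\big),\qquad \ell=-n+\textstyle\sum_j\theta_jn_j .
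\end{equation}

\begin{lemma}\label{lem:model}
Let $\A$ solve \eqref{eq:transport} on this hypersurface. Suppose that $\A\,d\NN=|r|^{k/2}\tilde\beta\,dr\,d\theta\,dy$, with $\tilde\beta$ smooth up to $r=0$, and put $\beta=\tilde\beta|_{r=0}$. Then, as $r\to0$,
\[
\EE\,d\NN=|r|^{k/2-2}\Big(\Delta_{\SSS^k}\beta+\frac{k(2-k)}4\beta+o(1)\Big)\,dr\,d\theta\,dy .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weak} we may use $L=\pa_r$ and the foliation by $r$. Suppose first that $\g$ and $\D$ are flat, $\gamma$ is straight, the frame is constant and $\tilde\beta=\beta(\theta)$. Then $\A=|r|^{-k/2}\beta$, $\tr\chi=k/r$, $\tr\chib=-k/r$ and $\etab=0$. So $\nu=k(2-k)/(4r^2)$, and the formula is exact.

In general, fix $y_0$, take normal coordinates at $\gamma(y_0)$, and trivialize $\V$. Dilate these coordinates, as well as $r$ and $y-y_0$, by $h^{-1}$. Replace $\g$ by $h^{-2}\g$. By \eqref{eq:weak}, for a fixed $\A\,d\NN$ this multiplies $\EE\,d\NN$ by $h^2$. Now let $h\to0$, and work on compact subsets of the rescaled region $r\neq0$. The metric, the connection, the parametrization and the normalized amplitude converge in $C^\infty$ to those of the flat case, with amplitude $\beta(\cdot,y_0)$. By \eqref{eq:E} the error converges too. Evaluating it at $|r|=1$, $y=y_0$ gives the claim.
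\end{proof}

\begin{lemma}\label{lem:focus}
Let $\{\tau=\tau_0\}$, $0\le\tau_0<T$, be a focus with image $q$. On it write $L=c\,(-\T_q+\theta)$, with $c>0$ and $\theta\perp\T_q$ a unit vector. Then $\om\mapsto\theta$ is a diffeomorphism of spheres, $\beta$ exists and is smooth, and $\rho,\fb$ are smooth near $\tau_0$. With $r=c(s-s_0)$,
\begin{equation}\label{eq:focus}
\int_{\SSS^2}\fb(\tau_0,\om)\,d\om=-\int_{\SSS^2}\ip{\beta}{\Psi(q)}\,d\theta,\qquad
\EE\,d\NN=r^{-1}\big(\Delta_\theta\beta+o(1)\big)\,dr\,d\theta .
\end{equation}
If the focus is perfect, $\fe$ is smooth near $\tau_0$.
\end{lemma}

\begin{proof}
On the focus $Y=0$, so $Y'=c\,d\theta$ is invertible and $|\det Y'|\,d\om=c^2d\theta$. A local diffeomorphism between two-spheres is a diffeomorphism. Near $\tau_0$, the matrix $Y$ is $s-s_0$ times a smooth invertible matrix. As $\iota$ jumps by $2$, the function $\rho$ is $s-s_0$ times a smooth function without zeros. Hence $(s-s_0)\A$ and $\fb\in\rho\PP_1$ are smooth.

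On the focus $\Lb=c^{-1}(-\T_q-\theta)$, so the $H$-component of $\D_v\Lb$ is $-c^{-2}Y'v$. Therefore
\[
\tr\chib=-2c^{-2}(s-s_0)^{-1}+O(1),\qquad \fb(\tau_0,\om)=-c^{-2}|\det Y'|\ip{\beta}{\Psi(q)} .
\]
This gives the first formula. Also $\A\,d\NN=r(\beta+O(r))\,dr\,d\theta$, so the second follows from Lemma \ref{lem:model} with $k=2$.

If $\beta$ is constant, then $\fe=o(|\tau-\tau_0|^{-1})$ on each generator. By Lemma \ref{lem:structure}, $(\tau-\tau_0)^7\fe$ is smooth. Taylor's formula now shows that $\fe$ is smooth.
\end{proof}

\subsection{The complex shift}
Call a smooth function on $(0,\ep_0]\times\NN$ \emph{negligible} if it and all its derivatives are $O(\ep^N)$ for every $N$. We write $\equiv$ for equality modulo such functions. Comparing Taylor series in $\ep$, we see that extensions are unique modulo negligible functions, that $(fg)^\ep\equiv f^\ep g^\ep$, and that
\begin{equation}\label{eq:rules}
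(f+g)^\ep\equiv f^\ep+g^\ep,\qquad (Xf)^\ep\equiv Xf^\ep,\qquad \pa_\ep f^\ep\equiv i\pa_\tau f^\ep .
\end{equation}
Here $X$ is $\pa_\tau$ or a vector field on $\SSS^2$ independent of $\tau$.

\begin{lemma}\label{lem:shift}
There is $\ep_0>0$ such that $|\Theta^\ep|\gtrsim\ep^2$ on $(0,\ep_0]\times\NN$. Moreover:
\begin{enumerate}
\item[(i)] $\rho^\ep\to\rho$ pointwise and boundedly as $\ep\to0$.
\item[(ii)] For $w\in\WW$, the function $w^\ep$ is well defined modulo negligible functions, and \eqref{eq:rules} holds in $\WW$.
\item[(iii)] Near a point of $\Nr$, $w^\ep$ is an ordinary extension of $w$. The same is true near $\tau=0$ if $w$ is smooth there.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y^\ep=Y+i\ep\varphi Y'+O(\ep^2)$. By \eqref{eq:Lagr}, $|Y^\ep v|\gtrsim\ep|v|$ for small $\ep$. As $\Theta^\ep\equiv\det Y^\ep$, the lower bound follows. The set $(0,\ep_0]\times\NN$ is simply connected and $\Theta^\ep(0,\om)=-\ep^2+O(\ep^3)$, so $\rho^\ep$ exists.

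Fix $\om$. By Lemma \ref{lem:Jacobi}, $\Theta=h^2\prod_j(\tau-\tau_j)^{m_j}$, where the product includes the double zero at $\tau=0$, and $h$ is smooth, complex valued and without zeros. For the right choice of the sign of $h$,
\begin{equation}\label{eq:rho}
\rho^\ep\equiv h^\ep\prod_j(\tau-\tau_j+i\ep)^{m_j/2}
\end{equation}
on this generator, with principal branches. The limit as $\ep\to0$ is positive for small $\tau>0$. When $\tau$ crosses $\tau_j$, the argument of $\tau-\tau_j+i0$ drops from $\pi$ to $0$, so the phase is multiplied by $(-i)^{m_j}$. This proves (i).

Every derivative of $\rho^\ep$ and of $1/\Theta^\ep$ is bounded by a power of $1/\ep$. Multiplication by these functions therefore preserves negligibility. If $\rho\Theta^{-k}f=\rho\Theta^{-l}g$ on the dense set $\Nr$, then $\Theta^lf=\Theta^kg$ on $\NN$, and the two definitions of $w^\ep$ agree. The rules for derivatives follow from
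\[
X(\rho\,\Theta^{-k}f)=\rho\,\Theta^{-k-1}\big(\Theta Xf+(\tfrac12-k)fX\Theta\big),
\]
which also holds for $\rho^\ep,\Theta^\ep,f^\ep$, and then with $\pa_\ep$ in place of $X$ as well. This proves (ii).

In the regions of (iii), $\rho$ is smooth. An ordinary extension of $\rho$ has square $\equiv\Theta^\ep$, so it is $\equiv\pm\rho^\ep$, and the sign is $+$ by (i). Now extend the identity $\Theta^kw=\rho f$ and divide by $(\Theta^\ep)^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields of $\SSS^2$. They are divergence free, and each tangent vector $v$ equals $\sum(v\cdot\Omega_j)\Omega_j$. So \eqref{eq:identity} with $\kappa=1$ can be written
\[
\ip{\fa}{F}-\ip{\fe}{\Psi}=-\pa_\tau\fb+\sum_j\Omega_jw_j .
\]
By Lemma \ref{lem:structure} this is an identity in $\WW$, with $w_j\in\WW$. Apply Lemma \ref{lem:shift}(ii). For $\ep>0$ all the shifted terms are smooth on the whole of $\NN$, so we may integrate:
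\[
\int_\NN\big(\ip{\fa}{F}^\ep-\ip{\fe}{\Psi}^\ep\big)d\tau\,d\om=\int_{\SSS^2}\big(\fb^\ep(0,\om)-\fb^\ep(T,\om)\big)d\om+O(\ep).
\]
By Lemma \ref{lem:shift}(i), $\ip{\fa}{F}^\ep\equiv\rho^\ep(\varphi\ip{\B}{F})^\ep$ converges boundedly to $\ip{\fa}{F}$. By Lemmas \ref{lem:focus} and \ref{lem:shift}(iii), the integral of $\fb^\ep(0,\cdot)$ tends to $-4\pi\ip{\J}{\Psi(p)}$. This proves \eqref{eq:main-ep}.

Now consider cases (i) and (ii), and put $w=\ip{\fe}{\Psi}$. In case (i), $\fb^\ep$ and $w^\ep$ are negligible at $\tau=T$. In case (ii) they are ordinary extensions near $\tau=T$. So the data term in \eqref{eq:main-ep} has the asserted limit. Let $I_\ep(\om)=\int_0^Tw^\ep d\tau$. By \eqref{eq:rules},
\[
\pa_\ep I_\ep\equiv i\,w^\ep(T,\om)-i\,w^\ep(0,\om).
\]
Since $w$ is smooth near $\tau=0$, the right hand side is bounded together with all its $\om$-derivatives. Hence $I_\ep$ converges in $C^\infty(\SSS^2)$.

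It remains to identify the limit on a fixed generator. By \eqref{eq:rho},
\[
w^\ep\equiv g^\ep\prod_{0<\tau_j<T}(\tau-\tau_j+i\ep)^{\lambda_j},\qquad \lambda_j=-\tfrac72m_j,
\]
with $g$ smooth on $[0,T]$. Here the factor at $\tau=0$ has been absorbed in $g$, because $w$ is smooth there. In case (i), a possible factor at $\tau=T$ is absorbed because $w$ vanishes there to infinite order.

As $\ep\to0$, $g^\ep\to g$ in $C^\infty$ and $(x+i\ep)^\lambda\to(x+i0)^\lambda$ as distributions. By \cite[Section 3.2]{Ho},
\[
(x+i0)^\lambda=x_+^\lambda+e^{i\pi\lambda}x_-^\lambda\quad(\lambda\notin\mathbb Z),\qquad
(x+i0)^{-n}=x^{-n}+\frac{i\pi(-1)^n}{(n-1)!}\,\delta^{(n-1)}\quad(n\ge1),
\]
where $x_\pm^\lambda$ and $x^{-n}$ are the Hadamard finite parts, the latter taken symmetrically. The Dirac term contributes $-i\pi$ times the coefficient of $x^{-1}$. So $\lim I_\ep(\om)$ is the finite part of Definition \ref{def:pf}. \qed

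\section{The size of the error term}

In this section we prove Theorem \ref{thm:size}.

\subsection{The upper bound}
Let $\kappa_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\kappa=\kappa_0(\delta\tau|Y^{-1}|)$, using the Hilbert--Schmidt norm. For small $\delta$ this is a smooth function on $\NN$. It vanishes near $\CC$ and equals $1$ on a fixed neighborhood of $\tau=0$ on which $\fe$ is smooth. Outside this neighborhood, $\sigma\gtrsim\delta$ on the support of $\kappa$, and $\sigma\les\delta$ on the support of $1-\kappa$. Also $|\pa^j\kappa|\les\sigma^{-j}$.

Integrate \eqref{eq:identity} over $\NN$ and compare with \eqref{eq:main}. We obtain
\[
\Err(\Psi)=\int_\NN\Big(\varphi|\Theta|\ip{\EE[\kappa\A]}{\Psi}+(\pa_\tau\kappa)\,\fb+(1-\kappa)\ip{\fa}{\Box_\g\Psi}\Big)d\tau\,d\om .
\]
By Lemma \ref{lem:Jacobi}(iii) and a dyadic decomposition in $\sigma$,
\[
\int_{\sigma\gtrsim\delta}\sigma^{-7/2}d\tau\les\delta^{-5/2},\qquad
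\int|\pa_\tau\kappa|\,\sigma^{\pm1/2}d\tau\les\delta^{\pm1/2},\qquad
\int_{\sigma\les\delta}\sigma^{1/2}d\tau\les\delta^{3/2}.
\]
Together with Lemma \ref{lem:structure}(ii), these give \eqref{eq:size}.

For \eqref{eq:Holder} we may assume $\alpha<2$. By mollification, write $\Psi=\sum_{j\ge0}\Psi_j$, with convergence in $C^2$, with all $\Psi_j$ supported in a fixed compact subset of $\{t>0\}$, and with
\[
\|\Psi_j\|_{C^k}\les2^{j(k-\alpha)}\|\Psi\|_{C^\alpha},\qquad k\le2 .
\]
Taking $\delta=2^{-j/2}\delta_0$ in \eqref{eq:size} gives $|\Err(\Psi_j)|\les2^{j(5/4-\alpha)}\|\Psi\|_{C^\alpha}$. By \eqref{eq:main}, $\Err$ is continuous in $C^2$, so we may sum over $j$.

\subsection{Sharpness}
Near a fold, $\CC$ is a smooth surface consisting of folds, and $\Phi|_\CC$ is an immersion. Its tangent plane $\RRR L+\operatorname{im}Y$ contains exactly one null direction, that of $L$.

We first find a fold $z_0$, with $\tau<T$, which is the only conjugate point mapped to $q=\Phi(z_0)$. By Lemma \ref{lem:Jacobi}(ii), $\CC$ is covered by countably many smooth surfaces: pieces of $\{\Theta=0\}$ near simple points, and of $\{\pa_\tau\Theta=0\}$ near double points. At a conjugate point that is not a fold, the restriction of $\Phi$ to the corresponding surface has rank at most one. By the area formula, the image of these points has zero two-dimensional Hausdorff measure.

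If two distinct folds have the same image, the two image surfaces have different tangent planes there, by \eqref{eq:inj}. Locally, their intersection is then contained in a curve. So the images of such pairs also form a null set. Hence almost every fold has the required property.

Let $v$ be a vector field near $z_0$, tangent to the spheres, which spans $\ker Y$ on $\CC$. Then $Yv=\Theta\,v_1$ for a smooth section $v_1$ of $H$. For $v_2$ independent of $v$, the identity $Yv\wedge Yv_2=\Theta\,v\wedge v_2$ gives $v_1\wedge Yv_2\ne0$. So $v_1$ is not tangent to the image of $\CC$. Choose a real function $X$ near $q$ which vanishes on this image and has $dX(v_1)\ne0$. Then $X\circ\Phi=0$ on $\CC$, and $v(X\circ\Phi)=\Theta\,dX(v_1)$. Since $v\Theta\ne0$, after changing the sign of $X$ if necessary,
\[
X\circ\Phi=x^2,
\]
where $x$ is a smooth positive multiple of $\Theta$. Complete $x$ to coordinates $(x,y)\in\RRR\times\RRR^2$ near $z_0$.

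Let $\vartheta\ge0$ be a cutoff with small support, equal to $1$ near $z_0$. Take a section whose pairing with $\B(z_0)$ is $1$, and let $\Psi_0$ be its product with a nonnegative cutoff equal to $1$ at $q$. If the support of $\Psi_0$ is small enough, $(1-\vartheta)\ip{\fe}{\Psi_0}$ is bounded, by the choice of $z_0$. By Lemma \ref{lem:structure},
\[
\vartheta\ip{\fe}{\Psi_0}\,d\tau\,d\om=c_\pm|x|^{-7/2}g(x,y)\,dx\,dy\qquad\text{for }\pm x>0 .
\]
Here $g\in C_c^\infty$, $\operatorname{Re}\int g(0,y)\,dy>0$, and $c_\pm$ are the two values of $(-i)^\iota$. These are consecutive powers of $-i$, so $c_++c_-\ne0$.

Let $\eta\in C_c^\infty((1,2))$ be nonnegative and nonzero. The pullback of $\eta(\lambda X)\Psi_0$ vanishes near $\CC$, so its error is an ordinary integral. Rescaling $x$, we find
\[
\Err\big(\eta(\lambda X)\Psi_0\big)=c_*\lambda^{5/4}+O(\lambda^{3/4}),\qquad c_*\ne0 .
\]
The sums $\sum_{j=1}^n2^{-5j/4}\eta(2^jX)\Psi_0$ are bounded in $C^{5/4}$, while their errors are $c_*n+O(1)$. This completes the proof of Theorem \ref{thm:size}. \qed

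\section{Formulas with integrable kernels}

We now prove Theorem \ref{thm:rigid}. If (c) holds, $\fe$ is smooth for $\tau<T$ by Lemma \ref{lem:focus}, and (a) follows. If (a) holds, the finite part in \eqref{eq:main} is an ordinary integral, and (b) follows. For the rest of the section we assume (b) and prove (c).

Let $\NN_0$ be the part of $\Nr\cap\{\tau<T\}$ on which $\iota=0$. Let $\CC_0$ be the set of first conjugate points with $\tau<T$.

\subsection{Uniqueness of the kernels}

\begin{lemma}\label{lem:unique}
We have $a=\fa$ and $e=\fe$ almost everywhere on $\NN_0$.
\end{lemma}

\begin{proof}
Each point of $\NN_0$ has a neighborhood $\mathcal U$ which $\Phi$ embeds as the zero set of an optical function $u$, defined on a small open set $O\subset\{0<t<T\}$, with $\D u=L$ on $\mathcal U$. To construct $u$, move a section of $\Phi(\mathcal U)$ with velocity $-\frac12\Lb$ and follow the orthogonal null geodesics. On $\mathcal U$ we have $\Box_\g u=\tr\chi$.

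Let $\mathcal X$ be the set of points outside $\mathcal U$ which are mapped into $\Phi(\mathcal U)$. Null vectors that are not proportional are not orthogonal. So by \eqref{eq:inj}, $\pa_\tau(u\circ\Phi)\ne0$ on $\mathcal X$. Hence $\mathcal X$ lies in a countable union of surfaces. It has measure zero in $\NN$, and $\Phi(\mathcal X)$ has measure zero in $\Phi(\mathcal U)$.

Test \eqref{eq:any} with $\Psi=h\,\eta(u/h)G$, where $G$ has compact support in $O$, and $\eta\in C_c^\infty(\RRR)$ has derivative $\dot\eta(0)=1$. By the eikonal equation,
\[
\Box_\g\Psi=\dot\eta(u/h)\big(2\D_{\D u}G+(\Box_\g u)G\big)+O(h).
\]
Letting $h\to0$, dominated convergence gives
\[
0=\int_{\mathcal U}\ip{a}{2\D_LG+\tr\chi\,G}\,d\tau\,d\om=2\int_{\mathcal U}\ip{(\varphi\rho)^{-1}a}{\D_{\pa_\tau}(\rho G)}\,d\tau\,d\om .
\]
So on $\NN_0$, the section $(\varphi\rho)^{-1}a$ is the parallel transport of some $\tilde\J\in L^1(\SSS^2;\V_p^*)$.

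Next test with $\Psi(x)=G(x/h)$, in normal coordinates at $p$ and a trivialization of $\V$, where $G\in C_c^\infty(T_p\M;\V_p)$. The term containing $e$ tends to zero with $h$. In the limit, with $\Box$ the flat operator,
\begin{align*}
4\pi\ip{\J}{G(0)}&=-\int_{\SSS^2}\int_0^\infty s\,\ip{\tilde\J}{(\Box G)(s\ell_\om)}\,ds\,d\om\\
&=\int_{\SSS^2}\ip{\tilde\J}{G(0)}\,d\om-\int_{\SSS^2}\int_0^\infty\ip{\tilde\J}{\Delta_\om (G(s\ell_\om))}\,\frac{ds}s\,d\om .
\end{align*}
We used the identity $s\Box G=-\pa_s(s\D_{\Lb}G-G)+s^{-1}\Delta_\om G$ on the flat cone. Taking $G$ supported away from the origin shows that $\tilde\J$ is harmonic, hence constant. A general $G$ then gives $\tilde\J=\J$. Thus $a=\fa$ on $\NN_0$.

Finally, almost every $z\in\mathcal U$ is the only preimage of $\Phi(z)$. By the compactness of $\NN$, a small neighborhood of $\Phi(z)$ then has its whole preimage in $\mathcal U$. Comparing \eqref{eq:any} with \eqref{eq:weak} gives $e=\fe$ almost everywhere near $z$.
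\end{proof}

Consequently $\fe$ is integrable on $\NN_0$ near each point of $\CC_0$.

\subsection{Simple conjugate points}

\begin{lemma}\label{lem:simple}
No point of $\CC_0$ is simple.
\end{lemma}

\begin{proof}
Since $\J\neq0$, $|\B|$ is bounded below. By Lemma \ref{lem:structure}(iii), $|\fe|\approx|\Theta|^{-7/2}$ near a fold, and this is not integrable on either side. So $\CC_0$ contains no folds.

Suppose that $z_0\in\CC_0$ is simple. Near $z_0$, the set $\CC$ is a smooth graph over $\SSS^2$. It consists of simple points of $\CC_0$, because $\iota$ is constant just below it. None of them is a fold, so $\ker d\Phi=\ker Y$ is tangent to $\CC$. Thus $\Phi|_\CC$ has constant rank one, and its image is a curve $\gamma(y)$. This curve is orthogonal to $L$. It is spacelike because $Y\ne0$, and we parametrize it by arc length.

On $\CC$ write $L=c\,\ell(\theta,y)$ as in \eqref{eq:model}, with $c=\g(L,n)$, and regard $\theta$ as an angle. For $0\ne v\in\ker Y$ we have $Y'v\ne0$, so $d\theta(v)\neq0$. Hence $\theta$, $y$ and $r=c(s-s|_\CC)$ are coordinates near $z_0$, in which $\Phi$ is given by \eqref{eq:model} with $k=1$. Up to smooth factors equal to $1$ at $r=0$,
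\[
d\NN=c^{-1}|r|\,dr\,d\theta\,dy,\qquad |\Theta|=c^{-1}|\Theta'|\,|r| .
\]
So Lemma \ref{lem:model} applies on $\NN_0$, with
\begin{equation}\label{eq:beta}
\beta=\big(\g(L,n)\,|\Theta'|\big)^{-1/2}\,\B\big|_\CC .
\end{equation}
Since $|r|^{-3/2}$ is not integrable, we conclude that
\begin{equation}\label{eq:ode}
\pa_\theta^2\beta+\tfrac14\beta=0 .
\end{equation}

We now follow the fiber over $q=\Phi(z_0)$, keeping the frame $n,n_1,n_2$ at $q$ fixed. Let $I$ be the set of $\theta\in\RRR$ for which there is a simple point $z(\theta)\in\CC_0$ with
\[
\Phi(z(\theta))=q,\qquad L\parallel -n+n_1\cos\theta+n_2\sin\theta,\qquad d\Phi(T_{z(\theta)}\CC)=T_q\gamma .
\]
By \eqref{eq:inj}, $z(\theta)$ is unique. The local description above applies at each $z(\theta)$. It shows that $I$ is open, that $z(\theta)$ is smooth, and that \eqref{eq:beta} solves \eqref{eq:ode} on $I$. On a component $I_1$ of $I$, therefore,
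\[
\beta=\beta_1\cos(\theta/2)+\beta_2\sin(\theta/2),\qquad \beta_1,\beta_2\in\V_q^* .
\]
In particular $\beta$ is bounded. By \eqref{eq:beta}, $|\Theta'|$ is bounded below on $z(I_1)$.

Suppose that $I_1$ has a finite endpoint, and let $z_1$ be a limit point of $z(\theta)$ there. At $z_1$ we have $\Theta=0$ and $\Theta'\ne0$, so $z_1$ is simple. It belongs to $\CC_0$, again because $\iota$ is constant just below $\CC$. The other conditions pass to the limit. So the endpoint belongs to $I$, which is absurd.

Hence $I=\RRR$. By uniqueness $z(\theta)$ is $2\pi$-periodic, and so is $\beta$. But the formula for $\beta$ gives $\beta(\theta+2\pi)=-\beta(\theta)$. Thus $\beta=0$, contradicting \eqref{eq:beta}.
\end{proof}

\begin{remark}
A local argument could not suffice here. On the null hypersurface issuing from a straight spacelike line in Minkowski space, the amplitude $r^{-1/2}\cos(\theta/2)$, $|\theta|<\pi$, has zero error.
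\end{remark}

\subsection{Double conjugate points}
The first part of the next proof adapts an observation of Warner \cite{Wa} on Riemannian conjugate loci.

\begin{lemma}\label{lem:double}
If $\CC_0$ is not empty, it is a perfect focus.
\end{lemma}

\begin{proof}
Let $z_0=(\tau_0,\om_0)\in\CC_0$. By Lemmas \ref{lem:Jacobi} and \ref{lem:simple}, each nearby generator has exactly one conjugate point near $z_0$, and it is a double point of $\CC_0$. At $z_0$ we have $S=0$ and $S'=I$. So near $z_0$, the set $\CC$ is the smooth graph $\{\tr S=0\}=\{\tau=f(\om)\}$, and $Y=0$ on it.

Put $\Gamma(\om)=\Phi(f(\om),\om)$. In local coordinates on $\SSS^2$, $\pa_j\Gamma=\varphi\,(\pa_jf)L$. Modulo $L$, the symmetry $\D_1\pa_2\Gamma=\D_2\pa_1\Gamma$ reads
\[
(\pa_2f)\,Y'\pa_1=(\pa_1f)\,Y'\pa_2 .
\]
Since $Y'$ is invertible, $df=0$. Thus the set of $\om$ with $(\tau_0,\om)\in\CC_0$ is open. It is also closed, because an earlier conjugate point on a limit generator would persist on nearby ones. So it is all of $\SSS^2$. Hence $Y(\tau_0,\cdot)=0$, and $\CC_0=\{\tau=\tau_0\}$ is a focus.

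By \eqref{eq:focus} and the integrability of $\fe$, we have $\Delta_\theta\beta=0$. So $\beta$ is constant.
\end{proof}

\subsection{End of the proof}
If $\CC_0$ is empty there is nothing to prove. Otherwise it is a perfect focus $\{\tau=\tau_0\}$, with image $q$ and $\beta\neq0$. Integrate \eqref{eq:identity} over $0<\tau<\tau_0$. By Lemma \ref{lem:unique} and \eqref{eq:focus},
\[
\int_{\tau<\tau_0}\big(\ip{e}{\Psi}-\ip{a}{\Box_\g\Psi}\big)\,d\tau\,d\om=4\pi\ip{\J}{\Psi(p)}-4\pi\ip{\beta}{\Psi(q)} .
\]
Subtract this from \eqref{eq:any}. After the change of variables $\om\mapsto\theta$, the region $\tau\ge\tau_0$ is the past cone of $q$. So we obtain (b) with $(p,\J)$ replaced by $(q,\beta)$.

On this region the conjugate points of $p$ and of $q$ coincide. The densities $\A\,d\NN$ attached to $(p,\J)$ and to $(q,\beta)$ coincide as well, since they obey the same transport equation and have the same leading term at $q$. At any later focus, $\beta$ is read off from this density, so the perfect foci are also the same. We can therefore repeat the argument. A generator carries finitely many conjugate points, so the process ends, and (c) follows. \qed

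\section{Open questions}

Our constants depend on several derivatives of the curvature, whereas the strength of \eqref{eq:KR} in \cite{KR3} is that its error is controlled by curvature fluxes. Theorem \ref{thm:size} shows that past a fold the error cannot be bounded by $\sup|\Psi|$ alone. It would be interesting to know whether an estimate like \eqref{eq:size} holds in vacuum space-times with constants depending only on such fluxes.

Our formula also uses the parts of the generators that lie in the interior of the past of $p$. One could instead stop at the null cut locus. Where two sheets of the cone cross, the direction $\Lb$ of each, relative to their intersection, is tangent to the other. This suggests a formula on the boundary of the past of $p$, with an extra term carried by the cut locus. We do not know how to define that term for a general smooth metric.

\end{document}
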